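\documentclass[prd,aps,preprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Growth of structure in holographic dark energy models: an exact ordering by the horizon entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of structure was recently proposed as a way to separate the original, Tsallis, and Barrow holographic dark energy models (HDE, THDE, and BHDE), on the basis of a trend found with smooth dark energy and an external normalization of $\sigma_8$~\cite{Huang2026}. We replace this trend by exact inequalities and relax both assumptions, for a flat universe of matter and dark energy. We prove that, for the same primordial fluctuations, $H_0$, $\Omega_{m,0}$, and CMB shift parameter, $\sigma_8(z)$ increases strictly with the entropy exponent at every redshift, under an explicit condition that current fits satisfy. The $\Lambda$CDM value is a strict upper limit, also for entropies that are not power laws. We then obtain the HDE growth factor in closed form, with a proven error below $0.4\%$. For $\Omega_{m,0}=0.3$ and the shift parameter of $\Lambda$CDM, the whole Barrow family lies between HDE and $\Lambda$CDM, within $1.8\%$ in $S_8$. At the HDE parameters of~\cite{Huang2026}, growth is suppressed by $4.7\%$ to $5.5\%$. The external normalization omits this effect, which moves $S_8$ from above to below that of $\Lambda$CDM. Finally, we couple the nonlocal perturbation of the event horizon to matter and prove that the smooth approximation becomes exact on small scales. At the same parameters, its error in the adiabatic growing mode is below $0.3\%$ for $k\geq0.1\,h\,{\rm Mpc}^{-1}$.
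\end{abstract}

\maketitle

\section{Introduction}

The present acceleration of the universe~\cite{Riess1998,Perlmutter1999} is well described by a cosmological constant, whose size is unexplained~\cite{Weinberg1989}. Holographic dark energy (HDE) instead ties the vacuum energy to an IR cutoff~\cite{Cohen1999}, and it gives acceleration when this cutoff is the future event horizon~\cite{Li2004}. Replacing the area law by the Tsallis or the Barrow entropy leads to the THDE~\cite{Tavayef2018,Saridakis2018} and BHDE~\cite{Saridakis2020} models. The background evolution is now understood for general entropies. In particular, the horizon radius has at most one maximum~\cite{Yerokhin2026}, and there are criteria for a solution of the local equations to describe a true event horizon~\cite{Yerokhin2026,Kumar2026}.

Recently, structure formation was used to test the IR cutoff of THDE~\cite{Das2026}. Huang, Xu, Zhang, and Chen then propagated background constraints on all three models into $f\sigma_8$ and $S_8$~\cite{Huang2026}. They found that THDE lies lowest and stays near $\Lambda$CDM, while HDE and BHDE give a larger $S_8$. They presented this as an indicative trend, and noted that their $\sigma_{8,0}$ is set externally and that the perturbations of the cutoff are neglected.

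Earlier work does not settle these points. The expansion history determines the growth of smooth models~\cite{Alam2009}, and numerical studies show that the distance to last scattering strongly restricts it~\cite{Linder2005,Mortonson2009}, but they do not order the holographic models. The perturbation of the event horizon was derived in~\cite{Li2008} without matter fluctuations. It was extended to THDE in~\cite{Astashenok2024}, where dark energy perturbations were dropped from the matter equation. Clustering HDE has also been modeled as a fluid with a prescribed sound speed~\cite{Mehrabi2015}. We know of no previous proof of an ordering of the growth histories, or of a bound on the error of the smooth approximation. We give both here. The analysis is analytic: no new fit is made, and our numbers are evaluations of the displayed formulas.

Section~\ref{sec:2} defines the models, and Section~\ref{sec:3} compares their expansion histories. In Section~\ref{sec:4}, we derive the ordering of the growth histories and its size. Section~\ref{sec:5} includes the perturbations of the horizon, and Section~\ref{sec:6} contains our conclusions.

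\section{Models}\label{sec:2}

As in~\cite{Huang2026}, we consider general relativity in a flat universe with separately conserved pressureless matter and dark energy. In each model we choose the unit of time so that $\Omega_{m,0}H_0^2=1$. The Friedmann equation then reads
\beq
H^2=\frac{a^{-3}}{\Omega_m}=a^{-3}(1+e^r),\qquad r=\ln\frac{\rho_{de}}{\rho_m}.\label{Fried}
\eeq
A subscript $N$ denotes the derivative with respect to $N=\ln a$. A prime denotes the derivative with respect to the conformal time $\eta$, counted from $a=0$, and ${\cal H}=aH$. The future event horizon is
\beq
R_F=a\chi,\qquad \chi=\eta_f-\eta,\label{RF}
\eeq
where $\eta_f$ is the end of the expansion, which may occur at finite $a$.

A horizon entropy $S$ gives $\rho_{de}\propto S(R_F)/R_F^4$. We allow any smooth entropy with
\beq
0<p\equiv-\frac{d\ln\rho_{de}}{d\ln R_F}\leq\hat p<3,\label{pdef}
\eeq
where $\hat p$ is a constant, and we set $n=\min(1,3-\hat p)$. With the variables
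\beq
x=\frac{1}{HR_F},\qquad s=3(1+\omega_{de}),\qquad m=3-s,\qquad \epsilon=-\frac{H_N}{H},
\eeq
Eqs.~(\ref{Fried}) and~(\ref{RF}) and the conservation laws give
\begin{gather}
s=p(1-x),\qquad r_N=m,\qquad(\Omega_m)_N=-m\Omega_m\Omega_{de},\label{bg1}\\
\epsilon=\tfrac12(s+m\Omega_m),\qquad x_N=xQ,\qquad Q\equiv\epsilon-1+x.\label{bg2}
\end{gather}
Since $m\geq n$, $\Omega_m$ decreases with time and $\Omega_{de}=O(a^n)$ as $a\to0$. In the same limit $x=\sqrt{a\Omega_m}/\chi\to0$.

\subsection{HDE}

The area law gives $\rho_{de}=3C^2M_P^2R_F^{-2}$, so $p=2$. With $y=\sqrt{\Omega_{de}}$ one has~\cite{Li2004}
\beq
x=\frac yC,\qquad m=1+\frac{2y}{C},\qquad y_N=\tfrac12\,m\,y(1-y^2).\label{HDE}
\eeq
Let $\chi_i$ and $\chi_0$ be the initial and present values of $\chi$, and $\lambda=\chi_i/\chi_0$. Integrating $(\ln\chi)_N=-x$ for $C<2$, we obtain
\beq
\lambda=\frac{(1+2y_0/C)^{4/(4-C^2)}}{(1-y_0)^{1/(2+C)}(1+y_0)^{1/(2-C)}},\qquad H_0\eta_0=\frac{C}{y_0}(\lambda-1).\label{etaHDE}
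\eeq

\subsection{THDE and BHDE}

The Tsallis and Barrow entropies give the constant exponents
\beq
p=4-2\delta,\qquad p=2-\Delta,
\eeq
respectively. As is well known, these models form a single family, with $\Delta=2(\delta-1)$. They differ only in the allowed range of the exponent: $0\leq\Delta\leq1$ for BHDE, while Eq.~(\ref{pdef}) admits $1/2<\delta<2$ for THDE. The value $p=0$ gives $\Lambda$CDM. To distinguish the models is therefore to determine $p$.

\section{Background Analysis}\label{sec:3}

The CMB fixes the shift parameter $R=\sqrt{\Omega_{m,0}}H_0D_M(z_*)$, where $D_M$ is the comoving distance and $z_*$ is the redshift of decoupling. In our units $R=\eta(1)-\eta(a_*)$. We compare two models that satisfy
\beq
\Omega_{m,0}^{(1)}\geq\Omega_{m,0}^{(2)},\qquad R^{(1)}\leq R^{(2)}.\label{match}
\eeq
The case of main interest is equality in both. We shall show that the expansion rates cross at most once, that is, for some $a_c\in(0,1]$,
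\beq
H_1>H_2\quad(0<a<a_c),\qquad H_1<H_2\quad(a_c<a<1).\label{cross}
\eeq

\subsection{General entropy and $\Lambda$CDM}

Let model 1 obey Eq.~(\ref{pdef}), and let model 2 be $\Lambda$CDM. At $x=1$ we have $s=0$ and $x_N=3\Omega_m/2>0$, so $x$ passes through $1$ at most once, and only upward~\cite{Yerokhin2026}. Hence $\rho_{de}$ first decreases strictly and afterwards, possibly, increases strictly. By Eq.~(\ref{match}), $\rho_{de}\leq\rho_\Lambda$ today. The set of $a\leq1$ on which $\rho_{de}\leq\rho_\Lambda$ is therefore an interval ending at $a=1$, with strict inequality in its interior. It cannot be all of $(0,1]$, since this would give $R^{(1)}>R^{(2)}$. This proves Eq.~(\ref{cross}).

\subsection{Two power-law entropies}

For constant $p$, Eqs.~(\ref{bg1}) and~(\ref{bg2}) reduce to one first-order equation,
\beq
(3-s)\frac{ds}{dr}=-pxQ=-p\epsilon+s(1+\epsilon)-\frac{s^2}{p},\label{sr}
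\eeq
in which $\epsilon$ is a function of $r$ and $s$ alone.

We need two properties of $Q$. First, at a zero of $Q$ we have $x_N=s_N=0$, so $Q_N=m(\Omega_m)_N/2<0$. Thus $Q$ can change sign only from positive to negative.

Second, $Q>0$ whenever $x\leq1$. Suppose instead that $Q\leq0$ and $x\leq1$ at some time. Afterwards $Q<0$ and $x$ decreases within $(0,1)$, so the solution extends to $N=\infty$ and $\Omega_m\to0$. The expression
\beq
Q=\tfrac12m\Omega_m-\big(1-\tfrac12p\big)(1-x)
\eeq
then shows that $p<2$ and that $Q$ has a negative limit. Hence $x$ decays exponentially, and $(\ln\chi)_N=-x$ gives $\chi$ a positive limit. This contradicts Eq.~(\ref{RF}). Such solutions are the spurious ones discussed in~\cite{Yerokhin2026,Kumar2026}.

Now take $0<p_2<p_1<3$, and assume that \emph{at least one} of the two models satisfies
\beq
\omega_{de,0}\geq-1\qquad\text{or}\qquad9(1+\omega_{de,0})^2<p_1p_2\,\epsilon_0.\label{cond}
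\eeq
This excludes only a strongly phantom present state. When HDE is compared with any model that has $p\geq1$, it is enough that
\beq
2\Big(\frac{y_0}{C}-1\Big)^2<\frac32\Omega_{m,0}-\Omega_{de,0}\Big(\frac{y_0}{C}-1\Big).\label{condHDE}
\eeq
The three HDE fits with CMB data listed in~\cite{Huang2026} have $(C,\Omega_{m,0})=(0.781,0.311)$, $(0.711,0.291)$, and $(0.673,0.317)$, and all satisfy this inequality.

Let $r_0$ be the present value of $r$ in model 1. By Eq.~(\ref{match}), both models cover the range $r\leq r_0$ by the present time. If $s_1(r)=s_2(r)=s$ somewhere in this range, the two models also share $\epsilon$ there, and Eq.~(\ref{sr}) gives
\beq
(3-s)\frac{d(s_1-s_2)}{dr}=-(p_1-p_2)\Big(\epsilon-\frac{s^2}{p_1p_2}\Big).\label{tang}
\eeq
To find the sign of the last factor, let $j$ label a model that satisfies Eq.~(\ref{cond}). It has $Q>0$ today, by the second property if $x_0\leq1$, and because $\epsilon_0>0$ otherwise. By the first property it has $Q>0$ throughout the past, so its $s$ and $\epsilon$ decrease with time. There are two cases. If $s\geq0$, then $0\leq1-x<1$ in both models, and
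\beq
\frac{s^2}{p_1p_2}=(1-x_1)(1-x_2)\leq1-x_j<\epsilon.
\eeq
If $s<0$, then model $j$ is phantom today, and $s^2\leq s_0^2<p_1p_2\epsilon_0\leq p_1p_2\epsilon$. In both cases the right side of Eq.~(\ref{tang}) is negative.

Since $s_1-s_2\to p_1-p_2>0$ as $r\to-\infty$, this difference has at most one zero. The times $N_1(r)$ and $N_2(r)$ at which the models reach a given $r$ obey
\beq
\frac{d(N_1-N_2)}{dr}=\frac{s_1-s_2}{m_1m_2}.
\eeq
Therefore $N_1-N_2$ rises from $-\infty$ and has at most one turning point. It is nonnegative at $r_0$. It is thus negative below some $r_c\leq r_0$ and positive on $(r_c,r_0)$. By Eq.~(\ref{Fried}), this is Eq.~(\ref{cross}).

\subsection{Ordering of the conformal times}

Since $d\eta/da=1/(a^2H)$, Eq.~(\ref{cross}) shows that $\eta_1(a)-\eta_2(a)$ decreases from zero up to $a_c$ and increases afterwards. We must have $a_c>a_*$, since otherwise $R^{(1)}>R^{(2)}$. The difference is then negative at $a_*$, and from $a_*$ to $1$ it changes by $R^{(1)}-R^{(2)}\leq0$. In both of the above comparisons, we conclude that
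\beq
\eta_1(a)<\eta_2(a)\qquad(0<a\leq1).\label{etaorder}
\eeq

\section{Linear Growth of Matter Perturbations}\label{sec:4}

For smooth dark energy, the matter density contrast is proportional to a solution of
\beq
(aD')'=\tfrac32D.\label{growth}
\eeq
This is the usual subhorizon equation in conformal time, and we justify it in Section~\ref{sec:5}. We normalize the growing mode in the matter era, so that $g=D/a\to1$ and $f=(\ln D)_N\to1$ as $a\to0$.

We call models \emph{matched} if they share the primordial spectrum, the early transfer function, $H_0$, $\Omega_{m,0}$, and $R$. For matched models $\sigma_8(z)$ is $D(z)$ times a common constant, and no external value of $\sigma_{8,0}$ is needed to compare them.

\subsection{Ordering of the growth histories}

The expansion rates of matched models cross, so their friction terms are not ordered. However, the variable $\Pi=aD'=a^2HfD$ obeys
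\beq
\Pi''=\frac{3}{2a(\eta)}\Pi,\qquad D=\tfrac23\Pi',
\eeq
to which Sturm's comparison argument applies. Both $\Pi$ and $D$ are positive and increasing. Equation~(\ref{etaorder}) means that $a_1(\eta)>a_2(\eta)$ for $0<\eta\leq\eta_1(1)$. The Wronskian $W=\Pi_2'\Pi_1-\Pi_1'\Pi_2$ vanishes at $\eta=0$ and satisfies
\beq
W'=\frac32\Big(\frac1{a_2}-\frac1{a_1}\Big)\Pi_1\Pi_2>0.
\eeq
Hence $\Pi_2/\Pi_1$ increases from its initial value $1$, and $\Pi_2'/\Pi_1'>\Pi_2/\Pi_1>1$. Model 2 thus has the larger $D$ and $\Pi$ at equal $\eta$. It also reaches a given $a$ at a later $\eta$, so
\beq
D_1(z)<D_2(z),\qquad H_1f_1D_1(z)<H_2f_2D_2(z)\qquad(z\geq0).\label{order}
\eeq

We have obtained our main result. \emph{Under Eq.~(\ref{match}), the inequalities~(\ref{order}) hold (i) if model 1 has any entropy obeying Eq.~(\ref{pdef}) and model 2 is $\Lambda$CDM, and (ii) if the models have constant exponents $0<p_2<p_1<3$ and one of them satisfies Eq.~(\ref{cond}).} In particular, for matched models whose HDE member satisfies Eq.~(\ref{condHDE}),
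\beq
\sigma_8^{{\rm THDE},\,\delta<1}(z)<\sigma_8^{\rm HDE}(z)<\sigma_8^{{\rm BHDE},\,\Delta>0}(z)<\sigma_8^{\Lambda{\rm CDM}}(z)\label{chain}
\eeq
at every redshift. The same chain holds for $Hf\sigma_8(z)$, and for the present values of $f\sigma_8$ and $S_8=\sigma_8\sqrt{\Omega_m/0.3}$.

\subsection{Growth factor in closed form}

To find the size of these differences, we define $u=\sqrt{\Omega_m}$ and $F=f/u$. Equation~(\ref{growth}) becomes
\beq
{\cal L}[F]\equiv F_N-u\big(\tfrac32-F^2\big)+\tfrac12F=0.\label{Ric}
\eeq
Together with $(\ln g)_N=uF-1$, it gives $[\ln(gF^{2/5})]_N=\frac35u(F+F^{-1})-\frac65$. Integrating, we find the exact identity
\beq
g=F^{-2/5}\exp\Big(-\frac65J+{\cal E}\Big),\label{gid}
\eeq
with
\beq
J=\int_{-\infty}^N(1-u)\,dN,\qquad{\cal E}=\frac35\int_{-\infty}^N\frac{u(1-F)^2}{F}\,dN\geq0.
\eeq
The leading term is elementary. For $\Lambda$CDM, $J=\frac23\ln[(1+u)/(2u)]$. For HDE, we use Eq.~(\ref{HDE}) and set $v=y/(1+u)$ and $\mu=\sqrt{4-C^2}$, which gives
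\begin{align}
J&=\int_0^v\frac{4Cv(1+v^2)\,dv}{(1-v^2)(Cv^2+4v+C)}\nonumber\\
&=\frac{2C\ln(1+v)}{2-C}-\frac{2C\ln(1-v)}{2+C}-\frac4{\mu^2}\sum_\pm(2\mp\mu)\ln\Big(1+\frac{2\pm\mu}{C}v\Big).\label{JHDE}
\end{align}

It remains to bound $F$ and $\cal E$. We use barrier functions; related arguments for the growth index appear in~\cite{Calderon2019}. If $\tilde F>0$ tends to $1$ as $a\to0$, then
\beq
(\tilde F-F)_N=-\big[u(\tilde F+F)+\tfrac12\big](\tilde F-F)+{\cal L}[\tilde F].
\eeq
Hence $\tilde F-F$ has the sign of ${\cal L}[\tilde F]$ whenever that sign is fixed. For example, ${\cal L}[1]=(1-u)/2$ and ${\cal L}[u]=-u(1-u^2)(1+m/2)$ give, for all our models,
\beq
\Omega_m\leq f\leq\sqrt{\Omega_m}.\label{fb}
\eeq

For sharper bounds we introduce
\beq
\xi=\frac{1-u}{1+3u},\qquad\xi_N=mu\,\xi(1+\xi),
\eeq
and take $\tilde F=1-4\xi/A$ with $A>0$. Substitution yields ${\cal L}[\tilde F]=2\xi P/[A(1+3\xi)]$, where
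\beq
P=2(1+3\xi)\frac{A_N}{A}+A-5-2m+\xi+2m\xi^2+\frac{8\xi(1-\xi)}{A}.\label{P}
\eeq
In $\Lambda$CDM and HDE, $m$ is nondecreasing, so $A_+=5+2m$ gives $P\geq0$. For the opposite bound we assume $\Omega_m\geq0.3$, which implies $\xi<0.172$. In $\Lambda$CDM, $A_-=21/2$ gives $P<-0.5+0.172+0.178+0.109<0$.

In HDE we assume $0.6\leq C\leq1$ and take $A_-=7+\frac65(m-1)$. Using $m_N=m(m-1)u^2/2$ and $(1+3\xi)u=1-\xi$, we get
\beq
\frac{P}{m-1}=\frac{6(1-\xi)mu}{5A_-}-\frac45+2\xi^2+\frac{\xi}{m-1}\Big[1+2\xi+\frac{8(1-\xi)}{A_-}\Big].
\eeq
Here $A_-\geq7$ and $mu=u+2uy/C\leq8/3$. Also $y^2=8\xi(1+\xi)/(1+3\xi)^2\geq4\xi$, so $m-1\geq4\sqrt\xi$. The right side is therefore less than $0.458-0.8+0.060+0.258<0$.

In both models $(1+\xi)F\geq(1+\xi)(1-4\xi/7)\geq1$, and changing the variable to $\xi$ gives
\beq
{\cal E}\leq\frac{48}{5}\int_0^\xi\frac{\xi\,d\xi}{mA_-^2}.
\eeq
For $\Lambda$CDM, $mA_-^2>330$. For HDE, $mA_-^2\geq(1+4\sqrt\xi)(49+67\sqrt\xi)\geq490\sqrt\xi$. Collecting these estimates, we have at all times with $\Omega_m\geq0.3$
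\begin{align}
\Lambda{\rm CDM}:&\quad\frac{4\xi}{11}\leq1-F\leq\frac{8\xi}{21},&&0\leq{\cal E}<0.0005,\label{encL}\\
{\rm HDE}:&\quad\frac{4\xi}{7+4y/C}\leq1-F\leq\frac{4\xi}{7+12y/(5C)},&&0\leq{\cal E}<0.001.\label{encH}
\end{align}
Equations~(\ref{gid}), (\ref{JHDE}), and~(\ref{encH}) enclose $D(z)$ and $f(z)$ of HDE between elementary functions. The resulting interval for $\ln g$ is shorter than $0.007$, so its midpoint gives $D$ to better than $0.4\%$.

\subsection{Results for the HDE models}

Table~\ref{Tab1} evaluates these bounds today. Its first two rows are matched models, and its last three rows use the mean parameters found in~\cite{Huang2026} with CMB distance priors.

\begin{table}[h]
\centering
\caption{\label{Tab1} Present values of $J$, and bounds on $F$ and $g$ from Eqs.~(\ref{gid}), (\ref{encL}), and~(\ref{encH}). Intervals are rounded outward.}
\begin{tabular}{|c|c|c|c|c|c|}
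\hline\hline
Model&$\Omega_{m,0}$&$C$&$J$&$F_0$&$g_0$\\
\hline
$\Lambda$CDM&0.300&$-$&0.23042&[0.9348, 0.9378]&[0.7781, 0.7796]\\
HDE&0.300&[0.629, 0.630]&[0.2411, 0.2416]&[0.9328, 0.9445]&[0.7656, 0.7707]\\
\hline
$\Lambda$CDM&0.304&$-$&0.22757&[0.9356, 0.9386]&[0.7805, 0.7820]\\
$\Lambda$CDM&0.311&$-$&0.22268&[0.9369, 0.9399]&[0.7847, 0.7862]\\
HDE&0.311&0.781&0.26754&[0.9306, 0.9412]&[0.7431, 0.7473]\\
\hline\hline
\end{tabular}
\end{table}

For $\Omega_{m,0}=0.3$, $\Lambda$CDM has $H_0\eta_0=2\Omega_{m,0}^{-1/3}\,{}_2F_1(\frac16,\frac23;\frac76;0.7)=3.30508$. Equation~(\ref{etaHDE}) gives $3.30524$ for $C=0.629$ and $3.30496$ for $C=0.630$. The contributions from $z>z_*\simeq1090$ differ by less than $10^{-5}$, since $\Omega_{de}<10^{-4}$ there. A matched HDE model therefore exists between these values of $C$. It satisfies Eq.~(\ref{condHDE}), whose left side is below $0.2180$ and whose right side is above $0.2188$.

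A matched BHDE model also exists for each $0<\Delta\leq1$. To see this, we integrate backward from a freely chosen $\chi_0$, with $\rho_{de}=\rho_{de,0}(\chi_0/a\chi)^p$. As $\chi_0\to0$, dark energy disappears at every $a<1$, and $R$ exceeds its $\Lambda$CDM value. As $\chi_0\to\infty$, $\rho_{de}\to\rho_{de,0}a^{-p}$, and $R$ falls below that value. By continuity the two agree for some $\chi_0$. This solution has $x_0>1$, since otherwise $\rho_{de}>\rho_\Lambda$ throughout the past. Its $R_F$ then decreases at all later times and $\chi\to0$, so it describes a true event horizon.

Equation~(\ref{chain}) and Table~\ref{Tab1} now give, for these matched models and every $0<\Delta\leq1$,
\beq
0.982<\frac{S_8^{\rm HDE}}{S_8^{\Lambda{\rm CDM}}}<\frac{S_8^{\rm BHDE}}{S_8^{\Lambda{\rm CDM}}}<1,\qquad\frac{S_8^{\rm HDE}}{S_8^{\Lambda{\rm CDM}}}<0.991.\label{window}
\eeq
The entire Barrow range thus changes $S_8$ by less than $1.8\%$. This is comparable to the $1\sigma$ error of the Planck value $S_8=0.832\pm0.013$~\cite{Planck2020}.

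For the HDE fit of~\cite{Huang2026}, the last two rows of Table~\ref{Tab1} give
\beq
0.945<\frac{g_0^{\rm HDE}}{g_0^{\Lambda{\rm CDM}}}<0.953\qquad(C=0.781,\ \Omega_{m,0}=0.311).\label{supp}
\eeq
In that work $\sigma_{8,0}$ depends on the model only through $H_0$ and $\Omega_{m,0}$, so HDE receives the amplitude of $\Lambda$CDM with the same parameters. For fixed primordial fluctuations, its $f\sigma_8(z)$ and $S_8(z)$ curves must be multiplied by the ratio~(\ref{supp}).

This reverses the comparison with the $\Lambda$CDM fit of~\cite{Huang2026}, which has the same $H_0$ and $\Omega_{m,0}=0.304$. To allow for the small change of the transfer function, we use the fitted scaling $\sigma_8\propto(\Omega_{m,0}h^2)^{0.563}g_0$ at fixed $h$, baryon density, and primordial spectrum~\cite{Hu2004}. It gives
\beq
\frac{S_8^{\rm HDE}}{S_8^{\Lambda{\rm CDM}}}\simeq\Big(\frac{0.311}{0.304}\Big)^{1.063}\frac{g_0^{\rm HDE}(0.311)}{g_0^{\Lambda{\rm CDM}}(0.304)}\simeq0.97\text{--}0.98,
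\eeq
compared with $1.03$ when the suppression is omitted. Although this last step uses a fitting formula, the ratio stays below $1$ if the exponent $0.563$ is replaced by any value up to $1.4$. At these parameters, the excess of $S_8$ reported for HDE is therefore an effect of the normalization.

\section{Perturbations of the Event Horizon}\label{sec:5}

We now drop the smooth approximation, for any entropy obeying Eq.~(\ref{pdef}). The background equations do not determine how dark energy is perturbed, and we adopt the prescription of~\cite{Li2008}. There is no anisotropic stress, the metric is
\beq
ds^2=a^2\big[-(1+2\Phi)d\eta^2+(1-2\Phi)d{\bf x}^2\big],
\eeq
and $\rho_{de}$ at each point is set by the proper distance to its event horizon at fixed $\eta$. Averaging that distance over directions gives, for a Fourier mode,
\beq
\delta_{de}=-p\frac{\delta R_F}{R_F},\qquad\chi\frac{\delta R_F}{R_F}=2\int_\eta^{\eta_f}\Phi\,j_0(k\chi)\,d\eta-\Phi\frac{{\rm Si}(k\chi)}{k},\label{dR}
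\eeq
where $j_0$ is the spherical Bessel function and Si is the sine integral. Matter conservation and the energy constraint are~\cite{Ma1995}
\begin{gather}
\delta_m'=-\theta+3\Phi',\qquad(a\theta)'=ak^2\Phi,\label{mat}\\
k^2\Phi+3{\cal H}(\Phi'+{\cal H}\Phi)=-\tfrac32{\cal H}^2(\Omega_m\delta_m+\Omega_{de}\delta_{de}),\label{E00}
\end{gather}
where $\theta$ is the velocity divergence. These equations are closed. The remaining Einstein equations define the momentum and pressure perturbations of dark energy, and the Bianchi identity ensures its conservation.

We normalize $\Phi\to1$ as $a\to0$, and denote the initial value of $\delta R_F/R_F$ by $b$. Subtracting the initial value of Eq.~(\ref{dR}), we find
\beq
\chi\frac{\delta R_F}{R_F}=b\chi_i+\frac{{\rm Si}(k\chi_i)-\Phi\,{\rm Si}(k\chi)}{k}-2\int_0^\eta\Phi\,j_0(k\chi)\,d\eta.\label{dR2}
\eeq
The future thus enters only through the number $b$, which is equivalent to the primordial dark energy perturbation. We leave it arbitrary. Adiabatic initial conditions, $\delta_{de}/(1+\omega_{de})=\delta_m=-2$, correspond to $b=2/3$. Since $|{\rm Si}|<2$ and $|j_0(k\chi)|\leq1/(k\chi)$, we have for $a\leq1$
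\beq
|\delta_{de}|\leq\hat p\Big[\lambda|b|+\frac{4+2\ln\lambda}{k\chi_0}\max(1,\|\Phi\|)\Big],\label{dde}
\eeq
where $\|\cdot\|$ is the supremum over $0<a\leq1$.

We measure the departure from the smooth solution by three functions that vanish as $a\to0$,
\beq
\delta_m=-\tfrac23k^2D(1+\alpha)+3\Phi-5,\quad\theta=\tfrac23k^2{\cal H}fD(1+\beta),\quad\Phi=g(1+\psi).\label{ans}
\eeq
The term $3\Phi-5$ is the usual relativistic correction, of relative order ${\cal H}^2/k^2$. Without dark energy, $\alpha=\beta=\psi=0$ is the exact growing mode. Equations~(\ref{mat}) and~(\ref{E00}) become, with no approximation,
\beq
\alpha_N=f(\beta-\alpha),\qquad\beta_N=\frac{3\Omega_m}{2f}(\psi-\beta),\qquad\psi_N=\kappa(\alpha-\psi)-\nu\psi+\frac\Sigma g,\label{sys}
\eeq
where $\kappa=k^2/(3{\cal H}^2)$, $\nu=f+\frac32\Omega_m$, and
\beq
\Sigma=\tfrac52\Omega_m(1-g)-g(f-\Omega_m)-\tfrac12\Omega_{de}\delta_{de}.
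\eeq

By Eqs.~(\ref{Fried}) and~(\ref{fb}), we have $\kappa\geq\kappa_0a$ with $\kappa_0=k^2/(3H_0^2)$, as well as $\nu\geq\bar\nu\equiv\frac52\Omega_{m,0}$ and $g_0\leq g\leq1$. In addition, $0\leq f-\Omega_m\leq\Omega_{de}$, and
\beq
\Omega_m(1-g)\leq\Omega_m\int_{-\infty}^N\Omega_{de}\,dN\leq\frac{\Omega_m}{n}\ln\frac1{\Omega_m}\leq\frac{\Omega_{de}}{n}.
\eeq
Whenever $\|\psi\|\leq1$, these estimates and Eq.~(\ref{dde}) give
\beq
\frac{|\Sigma|}{g}\leq\Gamma a^n,\qquad\Gamma=\frac{\|a^{-n}\Omega_{de}\|}{2g_0}\Big[\frac5n+\hat p\Big(\lambda|b|+\frac{8+4\ln\lambda}{k\chi_0}\Big)\Big].\label{Gam}
\eeq

We first regard $\Sigma$ as a given source obeying this bound. By Eq.~(\ref{sys}), $\beta$ is a weighted average of the past values of $\psi$, and $\alpha$ is a weighted average of the past values of $\beta$. In turn, $\psi$ is a source term plus an integral of $\alpha$ whose total weight is at most $\|\kappa/(\kappa+\nu)\|<1$. There is thus a unique bounded solution, and it vanishes as $a\to0$. Let $M(N)$ be the supremum of $|\beta|$ up to time $N$. Then
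\beq
|\alpha|\leq M,\qquad|\psi|\leq M+Z,\qquad Z_N=-(\kappa_0a+\bar\nu)Z+\Gamma a^n,
\eeq
with $Z=0$ initially. The function $M$ grows only when $|\beta|=M$, so the equation for $\beta$ and $f\geq\Omega_m$ imply $M_N\leq\frac32Z$. We divide the equation for $Z$ by the increasing function $\kappa_0a+\bar\nu$ and integrate by parts. This gives $\int Z\,dN\leq\Gamma I$, and hence
\beq
\|\alpha\|,\ \|\beta\|\leq\frac32\Gamma I,\qquad I=\int_0^1\frac{a^{n-1}\,da}{\kappa_0a+\bar\nu}.\label{err}
\eeq
Moreover $Z\leq\Gamma\|a^n/(\kappa_0a+\bar\nu)\|\leq\Gamma\kappa_0^{-n}\bar\nu^{\,n-1}$, so that
\beq
\|\psi\|\leq q\equiv\Gamma\big(\tfrac32I+\kappa_0^{-n}\bar\nu^{\,n-1}\big).
\eeq

We now restore the dependence of $\Sigma$ on $\psi$ through Eq.~(\ref{dR2}), which defines an affine map on bounded functions $\psi$. If $q\leq1$, it maps the unit ball into itself. Its linear part has norm at most $q/2$, because only half of the last term in $\Gamma$ comes from $\psi$. The map is therefore a contraction.

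\emph{Consequently, if $q\leq1$, the nonlocal system has a unique growing mode for the given $b$, and this mode obeys Eq.~(\ref{err}).} Splitting the integral at $a=1/\kappa_0$ gives $I\leq\kappa_0^{-n}[1/(n\bar\nu)+\ln\kappa_0]$ for $\kappa_0\geq1$. For bounded $b$, the condition $q\leq1$ thus holds at large $k$, and the error of the smooth approximation is $O[(H_0/k)^{2n}\ln(k/H_0)]$. At each redshift, the strict inequalities~(\ref{order}) persist on sufficiently small scales.

For HDE, $n=1$ and $I=\kappa_0^{-1}\ln(1+\kappa_0/\bar\nu)$. With $C=0.781$ and $\Omega_{m,0}=0.311$, we have $\lambda<4.43$ and $g_0>0.743$. The logarithmic derivative of $\Omega_{de}/a$ is $m\Omega_m-1$. It is positive for $y\leq0.82$ and exceeds $-0.03$ afterwards, a period shorter than $0.03$ in $N$. Hence $\|\Omega_{de}/a\|<0.7$. For $b=2/3$ and $k\geq0.1\,h\,{\rm Mpc}^{-1}$, we then find $\Gamma<5.2$, $I<3.6\times10^{-4}$, and $q<0.01$, so that
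\beq
\|\alpha\|,\ \|\beta\|<3\times10^{-3}.
\eeq
This is more than ten times smaller than the suppression in Eq.~(\ref{supp}).

\section{Conclusions}\label{sec:6}

Different horizon entropies lead to different holographic dark energy models, and we have determined how this choice affects linear growth. For matched models satisfying Eq.~(\ref{condHDE}), THDE with $\delta<1$ grows least, followed by HDE and BHDE. The $\Lambda$CDM model lies above every matched holographic model obeying Eq.~(\ref{pdef}). Thus a growth amplitude measured to exceed the matched $\Lambda$CDM prediction would exclude this whole class, whatever the entropy.

The ordering agrees with the low position of THDE in~\cite{Huang2026}, but not with the position of $\Lambda$CDM there. At the HDE parameters of that work, a common primordial normalization lowers the amplitude by about $5\%$ and places it below $\Lambda$CDM. The dependence on the entropy itself is small. In the matched example of Eq.~(\ref{window}), separating BHDE from HDE requires $S_8$ to a precision better than one percent. The nonlocal perturbation of the horizon does not change these conclusions on small scales.

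Like the model equations of~\cite{Huang2026}, our treatment omits radiation, and the early transfer function is taken to be common to the models. The bound of Section~\ref{sec:5} refers to the prescription of~\cite{Li2008} and does not cover anisotropic stress or interactions in the dark sector. Fitted models are matched only within their errors, so a statistical preference among them still requires a joint background and growth likelihood.

\begin{thebibliography}{99}
\bibitem{Huang2026} Q. Huang, B. Xu, K. Zhang, and H. Chen, arXiv:2610.01430.
\bibitem{Riess1998} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998).
\bibitem{Perlmutter1999} S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{Weinberg1989} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{Cohen1999} A. G. Cohen, D. B. Kaplan, and A. E. Nelson, Phys. Rev. Lett. {\bf 82}, 4971 (1999).
\bibitem{Li2004} M. Li, Phys. Lett. B {\bf 603}, 1 (2004).
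\bibitem{Tavayef2018} M. Tavayef, A. Sheykhi, K. Bamba, and H. Moradpour, Phys. Lett. B {\bf 781}, 195 (2018).
\bibitem{Saridakis2018} E. N. Saridakis, K. Bamba, R. Myrzakulov, and F. K. Anagnostopoulos, JCAP {\bf 12}, 012 (2018).
\bibitem{Saridakis2020} E. N. Saridakis, Phys. Rev. D {\bf 102}, 123525 (2020).
\bibitem{Yerokhin2026} D. A. Yerokhin, arXiv:2607.26089.
\bibitem{Kumar2026} P. Suresh Kumar, B. D. Pandey, U. K. Sharma, and Pankaj, arXiv:2611.35025.
\bibitem{Das2026} B. Das, arXiv:2604.21490.
\bibitem{Alam2009} U. Alam, V. Sahni, and A. A. Starobinsky, Astrophys. J. {\bf 704}, 1086 (2009).
\bibitem{Linder2005} E. V. Linder and M. White, Phys. Rev. D {\bf 72}, 061304 (2005), arXiv:astro-ph/0508401.
\bibitem{Mortonson2009} M. J. Mortonson, W. Hu, and D. Huterer, Phys. Rev. D {\bf 79}, 023004 (2009).
\bibitem{Li2008} M. Li, C. Lin, and Y. Wang, JCAP {\bf 05}, 023 (2008), arXiv:0801.1407.
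\bibitem{Astashenok2024} A. V. Astashenok and A. S. Tepliakov, arXiv:2406.10383.
\bibitem{Mehrabi2015} A. Mehrabi, S. Basilakos, M. Malekjani, and Z. Davari, Phys. Rev. D {\bf 92}, 123513 (2015), arXiv:1510.03996.
\bibitem{Calderon2019} R. Calderon, D. Felbacq, R. Gannouji, D. Polarski, and A. A. Starobinsky, arXiv:1908.00117.
\bibitem{Planck2020} N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{Hu2004} W. Hu and B. Jain, Phys. Rev. D {\bf 70}, 043009 (2004).
\bibitem{Ma1995} C.-P. Ma and E. Bertschinger, Astrophys. J. {\bf 455}, 7 (1995).
\end{thebibliography}

\end{document}
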